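\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\epi}{\mathrm{epi}}
\newcommand{\V}{\mathrm{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathcal{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Blaschke--Santal\'o inequalities for measures of epigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By means of a weighted flow of spacelike graphs, we prove an inequality for even functions that merges the Pr\'ekopa--Leindler and Blaschke--Santal\'o inequalities. It yields a sharp Santal\'o inequality for the measures of the epigraphs of an even convex function and its conjugate, for every log-concave density on $\R^{n+1}$ that is even in the first $n$ variables. It also strengthens the recently proved weighted Santal\'o inequality and extends it to several bodies, and we find the equality cases of the latter for positive densities. Finally, we obtain a Blaschke--Santal\'o inequality for an arbitrary convex body and an arbitrary log-concave density, with no symmetry assumption on either.
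\end{abstract}

\section{Introduction}

In the functional approach to convex geometry, convex bodies are replaced by the family $\Conv(\R^n)$ of lower semi-continuous convex functions $u:\R^n\to\R\cup\{+\infty\}$, $u\not\equiv+\infty$. Polarity becomes the Fenchel--Legendre transform $u^*$, and the volume becomes $\mu_n(u)\coloneqq\int e^{-u}\,dx$. Two facts make $\mu_n$ a good substitute for the volume. One is the Pr\'ekopa--Leindler inequality. The other is the functional Blaschke--Santal\'o inequality \cite{Ball,AKM}, which for even $u$ states that
\begin{equation}\label{eq:fBS}
\mu_n(u)\,\mu_n(u^*)\le \mu_n\big(|\cdot|^2/2\big)^2 .
\end{equation}

Ulivelli \cite{Uli} regards $\mu_n(u)$ as a weighted volume of the epigraph of $u$. He computes the first variation of $\mu(u)\coloneqq\mu(\epi(u))$ along functional Wulff shapes for measures on $\R^{n+1}$ of the form
\begin{equation}\label{eq:mu}
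d\mu(x,s)=\Psi(x,s)\,|x|^{q-n}\,dx\,ds ,
\end{equation}
with $\Psi(x,s)=\psi(x)\phi(s)$, and notes that the product structure is inessential. This class contains the functionals of Huang, Liu, Xi, and Zhao \cite{HLXZ}. One would like to know which of these weighted volumes retain the two inequalities behind $\mu_n$. When $\mu$ is log-concave, the first is immediate, but the second is not.

For convex bodies, the corresponding question was raised by Cordero-Erausquin \cite{Cor} in 2002. After partial answers, among which \cite{Kla,FM,MY}, it has just been settled. We write $B^n$ for the Euclidean unit ball and $K^\circ$ for the polar of $K$.

\begin{theorem}[\cite{Hyp}]\label{thm:known}
If $\mu$ is an even log-concave measure on $\R^n$ and $K$ is an origin-symmetric convex body, then
\begin{equation}\label{eq:known}
\mu(K)\,\mu(K^\circ)\le\mu(B^n)^2 .
\end{equation}
\end{theorem}

The proof in \cite{Hyp} uses hyperbolic contractions, and gives a family of inequalities interpolating between \eqref{eq:known} and Klartag's weighted form of \eqref{eq:fBS} from \cite{Kla}. In another direction, the versions for several functions and several bodies proposed in \cite{KW,KS} have been proved for the Lebesgue measure by Nakamura and Tsuji \cite{NT} and by Chen, Li, Xi, and Xu \cite{CLXX}.

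Theorem \ref{thm:known} has two restrictions. First, both bodies are measured with the same density. By slicing, this is enough for log-concave product measures on $\R^{n+1}$, but for a general $\Psi$ the slices of $\epi(u)$ and $\epi(u^*)$ at different heights carry different densities. Second, both the body and the measure are symmetric, whereas Santal\'o's inequality concerns all convex bodies. The purpose of this paper is to remove these restrictions.

We call $G:\R^n\times\R\to[0,+\infty]$ \emph{admissible} if $G(x,s)=\rho(s)G_0(x,s)$, where $\rho\ge0$ is non-increasing, and $G_0\geq0$ is a Borel function with convex superlevel sets which is even in $x$ and non-increasing in $s$. Throughout, $0\cdot\infty=0$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $m\ge2$, let $G$ be admissible, and let $F_1,\dots,F_m:\R^n\to[0,+\infty]$ be even Borel functions such that
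\[
\prod_{i=1}^mF_i(x_i)\le G\Big(\frac1m\sum_{i=1}^mx_i,\ \frac1{m(m-1)}\sum_{i<j}x_i\cdot x_j\Big)^m
\]
for all $x_1,\dots,x_m\in\R^n$. Then
\[
\prod_{i=1}^m\int_{\R^n}F_i\,dx\le\Big(\int_{\R^n}G\big(x,|x|^2/2\big)\,dx\Big)^m .
\]
\end{theorem}

When $G$ depends only on $x$, this is an instance of the Pr\'ekopa--Leindler inequality. When it depends only on $s$, it is the functional Santal\'o inequality for $m$ functions. The joint dependence is what the question above requires.

\begin{theorem}\label{thm:epi}
Let $\mu$ be as in \eqref{eq:mu}, where $0<q\le n$ and $\Psi$ is log-concave on $\R^{n+1}$ and even in $x$. Then, for every even $u\in\Conv(\R^n)$,
\[
\mu(u)\,\mu(u^*)\le\mu\big(|\cdot|^2/2\big)^2 .
\]
\end{theorem}

For convex bodies, Theorem \ref{thm:main} shows that the bounds of Brunn--Minkowski and Santal\'o hold simultaneously, in the sense that one may intersect the two sets that provide them.

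\begin{theorem}\label{thm:bodies}
Let $\mu$ be a measure on $\R^n$ with an even log-concave density $f$.
\begin{enumerate}
\item[(i)] If $K_1,\dots,K_m$ are origin-symmetric convex bodies, $m\geq 2$, and $\sum_{i<j}x_i\cdot x_j\le\binom m2$ whenever $x_i\in K_i$, then
\[
\prod_{i=1}^m\mu(K_i)\le\mu\Big(B^n\cap\frac{K_1+\dots+K_m}{m}\Big)^m .
\]
\item[(ii)] If $f>0$, equality holds in \eqref{eq:known} if and only if $K=A^{-1/2}B^n$ for a positive definite matrix $A$, and $f=f\circ\Pi$ on $K\cup K^\circ$, where $\Pi$ is the orthogonal projection onto $\ker(A-I)$.
\end{enumerate}
\end{theorem}

Part (ii) was proved by Fradelizi and Meyer \cite{FM} when $K$ and $\mu$ are unconditional, and when $\mu$ is rotation invariant.

Without symmetry, the center of polarity has to be chosen; see \cite{AFW} for the uncentered Gaussian problem. Let $K^a\coloneqq a+(K-a)^\circ$ be the polar of $K$ with respect to $a\in\R^n$.

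\begin{theorem}\label{thm:nonsym}
Let $\mu$ be any measure on $\R^n$ with a log-concave density, and let $K$ be any convex body. Then there exists $a\in\R^n$ such that $K\cap K^a\ne\emptyset$ and
\[
\mu(K)\,\mu(K^a)\le\mu(a+B^n)^2 .
\]
\end{theorem}

For the Lebesgue measure, this is the Blaschke--Santal\'o inequality for general convex bodies. The condition $K\cap K^a\neq\emptyset$ guarantees that $\mu(K^a)>0$ when $K$ lies in the interior of the support of $\mu$. As in \cite{FM}, the center is produced by Brouwer's theorem, and we do not identify it. For the densities $e^{-s}\psi(x)$ we obtain instead an explicit condition on barycenters, in Theorem \ref{thm:bar}.

Our strategy is to turn an optimal coupling into a spacelike graph in a pseudo-Euclidean space, and to show that the flat graph has the largest weighted area. The link between optimal transport and spacelike graphs is due to Kim, McCann, and Warren \cite{KMW}. Multi-marginal transport was combined with an unweighted pseudo-Euclidean volume bound in \cite{CLXX}. To handle the weights, we follow the gradient flow of the weighted area, a variant of the spacelike mean curvature flow of \cite{LS,LL}. The main new ingredient is Lemma \ref{lem:rigid}, which states that this flow has a single stationary point. Its proof uses no symmetry, and this is what makes Theorem \ref{thm:nonsym} accessible.

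The paper is organized as follows. Section 2 contains the preliminaries and the passage from couplings to graphs. In Section 3 we study the weighted area and prove Theorem \ref{thm:main}. Section 4 is devoted to Theorems \ref{thm:epi}, \ref{thm:bodies}, and \ref{thm:nonsym}.

\section{Preliminaries}

The origin is denoted by $o$, the Lebesgue measure by $\V$, and the operator norm by $\|\cdot\|$. Points of $\R^{n+1}$ are written as $(p,s)$, and $e\coloneqq e_{n+1}$. Densities are assumed to be Borel.

\subsection{Convex sets and convex functions}

A convex body is a compact convex set with non-empty interior. We set $K^\circ\coloneqq\{y: x\cdot y\le1\text{ for all }x\in K\}$. If $K$ is an origin-symmetric convex body, then $\V(K)\V(K^\circ)\le\V(B^n)^2$, with equality only for ellipsoids; see \cite{Sch}. For $u\in\Conv(\R^n)$ we write
\[
\epi(u)\coloneqq\{(x,s):u(x)\le s\},\qquad u^*(y)\coloneqq\sup_{x}\{x\cdot y-u(x)\},
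\]
and $\partial u$ for the subdifferential. The points where $\partial u$ has more than one element form a null set. We also use Pr\'ekopa's theorem, that marginals of log-concave functions are log-concave.

\subsection{Optimal couplings}

The following facts can be found in \cite[Chapters 2 and 4]{Vil}. A coupling of two compactly supported probability measures maximizes the mean of $x\cdot y$ if and only if it is supported on the graph of $\partial\chi$ for some $\chi\in\Conv(\R^n)$. If the measures have densities $f_1$ and $f_2$, the optimal coupling is unique and is induced by the Brenier map $\nabla\chi$. In this case $\nabla\chi^*$ is the Brenier map in the opposite direction, and
\begin{equation}\label{eq:MA}
f_1=f_2(\nabla\chi)\det D^2\chi\qquad\text{a.e. on }\{f_1>0\},
\end{equation}
where $D^2\chi$ is the absolutely continuous part of the Hessian.

\subsection{From couplings to contractions}

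A \emph{contraction} is a $1$-Lipschitz map $z:\R^n\to\R^k$. Denoting its partial derivatives by $z_i$, we set
\[
g_{ij}\coloneqq\delta_{ij}-z_i\cdot z_j,\qquad J_z\coloneqq\sqrt{\det g},\qquad \sigma_z(p)\coloneqq\frac{|p|^2-|z(p)|^2}{2}.
\]
Thus $J_z\,dp$ is the area element of the graph of $z$ for the quadratic form $|p|^2-|z|^2$. The next lemma is a version of the reduction in \cite{CLXX}. We include a proof.

\begin{lemma}\label{lem:coupling}
Let $f_1,\dots,f_m$ be compactly supported probability densities. There exist a compact set $S\subset\R^n$, a probability density $\nu$ vanishing outside $S$, Lipschitz maps $T_i:\R^n\to\R^n$, and a contraction $z:\R^n\to\R^{mn}$ with the following properties.
\begin{enumerate}
\item[(a)] For $p\in S$, the points $x_i=T_i(p)$ belong to the supports of the $f_i$, have mean $p$, and
\[
z(p)=\frac{(x_1-p,\dots,x_m-p)}{\sqrt{m(m-1)}},\qquad \sigma_z(p)=\frac1{m(m-1)}\sum_{i<j}x_i\cdot x_j .
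\]
\item[(b)] $T_i$ pushes $\nu$ forward to $f_i$, and $\nu=f_i(T_i)\det DT_i$ a.e.
\item[(c)] $J_z\ge\prod_i(\det DT_i)^{1/m}$ a.e. on $S$. If $m=2$, equality holds, and $(T_1,T_2)(S)$ lies in the graph of the subdifferential of a convex function.
\end{enumerate}
If the $f_i$ are even, $z$ can be chosen odd.
\end{lemma}

\begin{proof}
Let $\pi$ maximize the mean of $\sum_{i<j}x_i\cdot x_j$ among the couplings of $f_1,\dots,f_m$. In the even case we take $\pi$ even, by averaging it with its reflection. Let $\nu$ be the law of $p=\frac1m\sum x_i$ under $\pi$, and let $S$ be its support.

The law of $(x_i,\sum_{j\ne i}x_j)$ is an optimal coupling of its marginals, since otherwise we could improve $\pi$ by recoupling $x_i$ with the remaining variables. Hence there is $\chi_i\in\Conv(\R^n)$ such that $mp-x_i\in\partial\chi_i(x_i)$ on the support of $\pi$. This inclusion is equivalent to $x_i=T_i(p)$, where
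\[
T_i(p)\coloneqq\nabla\big(\chi_i+|\cdot|^2/2\big)^*(mp).
\]
The map $T_i$ is Lipschitz, $A_i\coloneqq DT_i$ is symmetric and positive semi-definite, and almost every point has at most one preimage under $T_i$. For compact $E$, the area formula therefore gives
\[
\nu(E)=\int_{T_i(E)}f_i\,dx=\int_Ef_i(T_i)\det A_i\,dp,
\]
which proves (b).

Define $z$ on $S$ as in (a). Any vectors $v_1,\dots,v_m$ with mean $v$ satisfy
\begin{equation}\label{eq:alg}
|v|^2-\frac1{m(m-1)}\sum_i|v_i-v|^2=\frac1{m(m-1)}\sum_iv_i\cdot\sum_{j\ne i}v_j .
\end{equation}
This gives the formula for $\sigma_z$. For $v_i=T_i(p)-T_i(p')$ with $p,p'\in S$, the right-hand side is non-negative by the monotonicity of $\partial\chi_i$, so $z$ is $1$-Lipschitz on $S$. We extend it by Kirszbraun's theorem, and in the even case we take the odd part of the extension.

Almost everywhere on $S$ we have $\sum A_i=mI$. The matrix $\hat A_i\coloneqq\frac1{m-1}\sum_{j\neq i}A_j$ then commutes with $A_i$, and \eqref{eq:alg} yields $g=\frac1m\sum_iA_i\hat A_i$. Using twice the log-concavity of the determinant,
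\[
\det g\ge\prod_i(\det A_i\det\hat A_i)^{1/m}\ge\prod_i(\det A_i)^{2/m}.
\]
For $m=2$ we have $g=A_1A_2$, and (c) follows.
\end{proof}

Notice that (b) and (c) imply
\begin{equation}\label{eq:nu}
\nu\le J_z\prod_{i=1}^mf_i(T_i)^{1/m}\qquad\text{a.e. on }S .
\end{equation}

\section{Weighted areas of spacelike graphs}

The aim of this section is the following inequality.

\begin{theorem}\label{thm:area}
If $G$ is admissible and $z:\R^n\to\R^k$ is an odd contraction, then
\[
\int_{\R^n}G(p,\sigma_z(p))\,J_z(p)\,dp\le\int_{\R^n}G\big(p,|p|^2/2\big)\,dp .
\]
\end{theorem}

We first work with smooth data and without symmetry. Fix $R>0$, and let $\Omega\coloneqq RB^n$, with outer unit normal $N$. A function $U\in C^\infty(\R^{n+1})$ is \emph{regular} if $U_s>0$ and $U(p,s)-\varepsilon|p|^2/2$ is convex for some $\varepsilon>0$. Let $\Z$ be the family of smooth maps $z:\Omega\to\R^k$ with $\|Dz\|<1$ on $\Omega$ and $\partial_Nz=0$ on $\partial\Omega$. For regular $U$ we consider
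\[
\A_U(z)\coloneqq\int_\Omega e^{-U(p,\sigma_z(p))}J_z(p)\,dp .
\]

\subsection{First variation and a Bochner formula}

We drop the subscript from $J_z$ and $\sigma_z$, and sum over repeated indices. Set
\[
X\coloneqq(p,\sigma),\qquad X_i\coloneqq\partial_iX,\qquad\beta_i\coloneqq z\cdot z_i,\qquad Y_i\coloneqq e_i+p_ie=X_i+\beta_ie .
\]
Functions on $\R^{n+1}$ and their derivatives are always evaluated at $X$. Let $g^{ij}$ be the inverse of $g$, and let $M\coloneqq g^{-1}-I\ge0$, so that $g^{ij}z_i\cdot z_l=M^{jl}$. Define
\[
b_i\coloneqq\nabla U\cdot Y_i,\qquad P\coloneqq g^{ij}\partial_{ij}-b_i\partial_i .
\]
We will study the system
\begin{equation}\label{eq:flow}
\partial_tz=Pz+U_sz\quad\text{in }\Omega,\qquad\partial_Nz=0\quad\text{on }\partial\Omega .
\end{equation}
Solutions are always understood to satisfy $\|Dz\|<1$. The boundary condition gives $gN=N$ and $\beta\cdot N=0$ on $\partial\Omega$.

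The Christoffel symbols of $g$ are $-g^{ij}z_j\cdot z_{rl}$, whence $J^{-1}\partial_j(Jg^{ij})=g^{ij}z_j\cdot g^{rl}z_{rl}$. Moreover, $\partial_j(U\circ X)=b_j-U_s\beta_j$ and $g^{ij}b_j=b_i+g^{ij}z_j\cdot b_lz_l$. Therefore, for every function $h$,
\begin{equation}\label{eq:L}
Lh\coloneqq\frac{e^U}{J}\,\partial_j\big(e^{-U}Jg^{ij}h_i\big)=Ph+g^{ij}\big((Pz+U_sz)\cdot z_j\big)h_i .
\end{equation}
Along \eqref{eq:flow}, integration by parts and \eqref{eq:L} give
\begin{equation}\label{eq:mono}
\begin{aligned}
\frac d{dt}\A_U(z)&=\int_\Omega\big(U_sz\cdot\partial_tz-g^{ij}z_i\cdot\partial_tz_j\big)e^{-U}J\,dp=\int_\Omega(Lz+U_sz)\cdot\partial_tz\;e^{-U}J\,dp\\
&=\int_\Omega\big(|\partial_tz|^2+g^{ij}(\partial_tz\cdot z_i)(\partial_tz\cdot z_j)\big)e^{-U}J\,dp\ \ge\ \int_\Omega|\partial_tz|^2e^{-U}J\,dp .
\end{aligned}
\end{equation}

For a symmetric bilinear form $H$ on $\R^{n+1}$, put
\[
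\B(H)\coloneqq M^{ij}H(X_i,X_j)-\beta_jH(X_j,e).
\]
In the absence of the weight, the following computation is classical; compare \cite{LS}.

\begin{lemma}\label{lem:bochner}
Let $z$ solve \eqref{eq:flow}, and let $\ell\coloneqq-\log J$. Then
\[
(P-\partial_t)\ell\ge|D^2z|^2+\B(D^2U)\quad\text{in }\inte\Omega,\qquad R\,\partial_N\ell=-\tr M\quad\text{on }\partial\Omega .
\]
\end{lemma}

\begin{proof}
For every first order derivative $\partial$ we have $\partial\ell=g^{ij}z_i\cdot\partial z_j$. Hence
\[
(P-\partial_t)\ell=g^{ij}z_i\cdot(P-\partial_t)z_j+g^{rl}g^{ij}z_{il}\cdot z_{jr}+g^{rl}(\partial_lg^{ij})\,z_i\cdot z_{jr},
\]
while differentiating \eqref{eq:flow} gives
\[
(P-\partial_t)z_j=-(\partial_jg^{rl})z_{rl}+(\partial_jb_l)z_l-U_sz_j-D^2U(X_j,e)\,z .
\]
Since $\partial_jb_l=D^2U(X_j,X_l+\beta_le)+U_s\delta_{jl}$, the terms involving $U$ add up to
\[
M^{jl}D^2U(X_j,X_l)+(M^{jl}-g^{jl})\beta_l\,D^2U(X_j,e)=\B(D^2U).
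\]
The remaining terms are invariant under linear changes of the variable $p$, so we may compute them in coordinates for which $g=I$ at the given point. With $\gamma_{ij,l}\coloneqq z_{ij}\cdot z_l$, we then have $\partial_lg^{ij}=\gamma_{il,j}+\gamma_{jl,i}$, and these terms equal
\[
z_{ij}\cdot z_{ij}+(\gamma_{il,j}+\gamma_{jl,i})\gamma_{jl,i}-2\gamma_{il,j}\gamma_{jl,i}
=z_{ij}\cdot z_{ij}+\tfrac12\sum_{i,j,l}(\gamma_{il,j}-\gamma_{jl,i})^2 .
\]
In the original coordinates this is at least $g^{rl}g^{ij}z_{il}\cdot z_{jr}\ge|D^2z|^2$, because $g^{-1}\ge I$.

On $\partial\Omega$, differentiating $p_lz_l=0$ along a tangent vector $\tau$ gives $\tau_jp_lz_{jl}=-\tau_jz_j$. For each component $z^\alpha$ of $z$, the vector $g^{-1}\nabla z^\alpha$ is tangent, since $gN=N$. Thus $p_l\partial_l\ell=-g^{ij}z_i\cdot z_j=-\tr M$.
\end{proof}

\subsection{Stationary solutions}

The term $\B(D^2U)$ has no sign. We correct it by integrating against a suitable multiplier.

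\begin{lemma}\label{lem:rigid}
If $U$ is regular, the only solution $z\in\Z$ of $Pz+U_sz=0$ is $z=0$.
\end{lemma}

\begin{proof}
\textit{Step 1} (The multiplier). Fix $s_1>R^2/2$, and for $s<s_1$ define
\[
\Lambda(p,s)\coloneqq-\log\int_s^{s_1}e^{-U(p,t)}\,dt,\qquad\varphi\coloneqq e^{U-\Lambda}=\frac1{\Lambda_s},\qquad H\coloneqq D^2U-\frac{D^2\varphi}{\varphi}.
\]
We claim that
\begin{equation}\label{eq:H}
H\ge0\qquad\text{and}\qquad\varphi\,H(e,\cdot)=-U_s\nabla\varphi .
\end{equation}
Let $\theta\coloneqq\nabla\varphi/\varphi=-D^2\Lambda(e,\cdot)/\Lambda_s$. Since $U=\Lambda+\log\varphi$,
\[
H=D^2\Lambda-\theta\otimes\theta,\qquad U_s=\Lambda_s+\theta\cdot e=\Lambda_s-\Lambda_{ss}/\Lambda_s .
\]
Hence $H(e,\cdot)=-(\Lambda_s+\theta\cdot e)\theta=-U_s\theta$. Moreover, $U_s>0$ means that $\Lambda_{ss}<\Lambda_s^2$. By Pr\'ekopa's theorem $\Lambda$ is convex, and the Cauchy--Schwarz inequality gives
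\[
(\theta\cdot v)^2\le\frac{\Lambda_{ss}}{\Lambda_s^2}\,D^2\Lambda(v,v)\le D^2\Lambda(v,v)
\]
for every $v\in\R^{n+1}$. This proves \eqref{eq:H}.

\textit{Step 2} (An integral inequality). The equation for $z$ gives $P\sigma=n-b\cdot p+U_s|z|^2$. Consider the vector field $\xi$ on $\Omega$ with components $\xi_i\coloneqq\nabla\varphi\cdot Y_i$. By the chain rule,
\begin{align*}
P(\varphi\circ X)&=g^{ij}D^2\varphi(X_i,X_j)+n\varphi_s-b\cdot\xi+U_s\varphi_s|z|^2,\\
e^U\dv(e^{-U}\xi)&=D^2\varphi(X_i,X_i+\beta_ie)+n\varphi_s-b\cdot\xi+U_s\,\beta\cdot\xi .
\end{align*}
Subtracting and using \eqref{eq:H}, we find
\begin{equation}\label{eq:diff}
P(\varphi\circ X)-e^U\dv(e^{-U}\xi)=\B(D^2\varphi)+\varphi\big[\beta_jH(X_j,e)-(|z|^2-|\beta|^2)H(e,e)\big].
\end{equation}
By \eqref{eq:L} we have $P=L$. We apply Green's formula for $L$ to the functions $\varphi\circ X$ and $e^\ell=1/J$. Since $J\,Pe^\ell\ge P\ell$, and $\partial_N(\varphi\circ X)=\xi\cdot N$ on $\partial\Omega$, it yields
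\[
\int_\Omega\big(\varphi P\ell-P(\varphi\circ X)\big)e^{-U}dp\le\int_{\partial\Omega}(\varphi\,\partial_N\ell-\xi\cdot N)\,e^{-U}d\mathcal H^{n-1}\le-\int_\Omega\dv(e^{-U}\xi)\,dp .
\]
In the last inequality we used $\partial_N\ell\le0$. Inserting Lemma \ref{lem:bochner} and \eqref{eq:diff}, we arrive at
\begin{equation}\label{eq:key}
\int_\Omega\Big[|D^2z|^2+M^{ij}H(X_i,X_j)-2\beta_jH(X_j,e)+(|z|^2-|\beta|^2)H(e,e)\Big]\varphi\,e^{-U}dp\le0 .
\end{equation}

\textit{Step 3} (Conclusion). Let $Z\coloneqq Dz$ and $Q\coloneqq I-ZZ^T>0$. Then $M=Z^TQ^{-1}Z$ and $\beta=Z^Tz$, so that
\[
\begin{pmatrix}M&-\beta\\-\beta^T&|z|^2-|\beta|^2\end{pmatrix}=\begin{pmatrix}Z&-Qz\end{pmatrix}^TQ^{-1}\begin{pmatrix}Z&-Qz\end{pmatrix}\ge0 .
\]
The sum of the last three terms in the bracket of \eqref{eq:key} is the trace of the product of this matrix with the matrix of $H$ in the basis $X_1,\dots,X_n,e$. It is therefore non-negative, and $D^2z=0$. By the boundary condition $z$ is constant, and the equation becomes $U_sz=0$. Hence $z=0$.
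\end{proof}

\begin{remark}
For product weights, the linearization of Theorem \ref{thm:area} at $z=0$ is the weighted Poincar\'e inequality for odd functions of Cordero-Erausquin and Rotem \cite{CR}. The role of $\varphi$ is similar to that of the weight in the Reilly formulas used for Steklov eigenvalues in \cite{XX}.
\end{remark}

\subsection{The gradient flow}

We use one fact on the unweighted flow; see \cite[Section 3]{LL} and \cite{LS}. If spacelike $n$-dimensional submanifolds of the pseudo-Euclidean space $\R^{n,k}$ move by mean curvature, the squared norm $h\ge0$ of their second fundamental form satisfies $(\frac d{dt}-\Delta)h\le-ch^2$, where $c=c(n,k)>0$. For graphs, this flow is the system $\partial_tz=g^{ij}z_{ij}$. Since $(\frac d{dt}-\Delta)p=0$, the inequality reads
\begin{equation}\label{eq:simons}
\partial_th-g^{ij}h_{ij}\le-ch^2 .
\end{equation}
When $\|Dz\|\le1-\delta$ for some $\delta>0$, the function $h$ is comparable to $|D^2z|^2$.

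\begin{lemma}\label{lem:flow}
Let $U$ be regular and $z_0\in\Z$. Then \eqref{eq:flow} has a unique classical solution $z$ on $\Omega\times[0,\infty)$ with $z(\cdot,0)=z_0$, and the following hold.
\begin{enumerate}
\item[(a)] For each $t$, the map $(U,z_0)\mapsto z(\cdot,t)$ is continuous from the $C^\infty_{\mathrm{loc}}$ topology to the uniform one, as long as the constant $\varepsilon$ in the definition of regularity is fixed.
\item[(b)] If $v\in\R^k$ and $z\cdot v>0$ on $\Omega$ at some time, the same is true at all later times.
\item[(c)] If $z$ is bounded on $\Omega\times[0,\infty)$, then $\A_U(z_0)\le\A_U(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\alpha\in(0,1)$. The principal part of \eqref{eq:flow} is a scalar operator and the boundary condition is linear. Thus the linear Schauder theory for the Neumann problem \cite[Chapter IV]{LSU} applies to each component. Together with the contraction principle, it gives a solution of class $C^{2+\alpha,1+\alpha/2}$ for a time that depends only on $U$, $R$, $\|z_0\|_{C^{2+\alpha}}$, and $1-\max\|Dz_0\|$. The solution is smooth for $t>0$. Let $[0,T)$ be the maximal interval of existence.

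\textit{Step 1} (Bounds on $z$). By convexity, $0<U_s(p,\sigma)\le\max_\Omega U_s(\cdot,R^2/2)$. Each function $z\cdot v$ solves the scalar equation $\partial_th=Ph+U_sh$ with Neumann condition. The maximum principle gives (b), and also $|z|\le Ce^{Ct}$. In Steps 2 and 3 we assume that $z$ is bounded on $\Omega\times[0,T)$, which is therefore automatic if $T<\infty$.

\textit{Step 2} (Bounds on $Dz$). The vectors $X$, $X_j$, and $\beta$ are bounded, and $(D^2U(X_i,X_j))_{ij}\ge\varepsilon I$. Hence $\B(D^2U)\ge\varepsilon\tr M-C$. Since $2\ell=\log\det(I+M)\le\tr M$, Lemma \ref{lem:bochner} gives
\[
\partial_t\ell\le P\ell-2\varepsilon\ell+C,\qquad R\,\partial_N\ell\le-2\ell .
\]
By the maximum principle, $\ell\le\max\{\max\ell(\cdot,0),\,C/2\varepsilon\}$. The eigenvalues of $g$ are at most $1$, so they are bounded away from $0$. That is, $\|Dz\|\le1-\delta$ for some $\delta>0$.

\textit{Step 3} (Bounds on $D^2z$). Suppose that $D^2z$ is unbounded. Choose points $(p^{(r)},t_r)$, with $t_r\to T$, such that
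\[
\lambda_r\coloneqq|D^2z(p^{(r)},t_r)|=\max_{\Omega\times[0,t_r]}|D^2z|\to\infty,
\]
and set
\[
z^{(r)}(p,t)\coloneqq\lambda_r\big[z(p^{(r)}+p/\lambda_r,\,t_r+t/\lambda_r^2)-z(p^{(r)},t_r)\big].
\]
For $t\le0$ we have $|D^2z^{(r)}|\le1$ and, by the equation, $|\partial_tz^{(r)}|\le C$. By interpolation, the maps $Dz^{(r)}$ are uniformly Lipschitz in space and $\frac12$-H\"older in time. The rescaled equations thus have uniformly H\"older coefficients, and their lower order terms tend to zero. The interior and boundary Schauder estimates give local $C^{2+\alpha,1+\alpha/2}$ bounds.

A subsequence then converges to a solution $\bar z$ of $\partial_t\bar z=g^{ij}\bar z_{ij}$, defined for $t\le0$, with
\[
\|D\bar z\|\le1-\delta,\qquad|D^2\bar z|\le1=|D^2\bar z(o,0)| .
\]
Its spatial domain is either $\R^n$, or a half-space on whose boundary the Neumann condition holds. In the second case, even reflection extends $\bar z$ to a solution on $\R^n$ with the same regularity. In both cases $\bar z$ is smooth, by interior regularity. We apply the maximum principle for bounded subsolutions to \eqref{eq:simons} on $\R^n\times[-\tau,0]$, and get $h(\cdot,0)\le1/(c\tau)$ for every $\tau>0$. This contradicts $|D^2\bar z(o,0)|=1$.

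Hence $D^2z$ is bounded, and the same Schauder estimates bound $z$ in $C^{2+\alpha,1+\alpha/2}$, uniformly on $\Omega\times[0,T)$. In particular, $T=\infty$.

\textit{Step 4} (Conclusion). Let $\tilde z$ be a solution whose data are close to $(U,z_0)$, and let $\zeta\coloneqq\tilde z-z$. On a bounded time interval, Steps 1 and 2 apply uniformly to $\tilde z$, and $D^2z$ is bounded. Therefore
\[
|\partial_t\zeta-\tilde g^{ij}\zeta_{ij}|\le C(|\zeta|+|D\zeta|+\eta),
\]
where $\eta$ is the $C^1$ distance between the two weights on a fixed compact set. It follows that $(\partial_t-\tilde g^{ij}\partial_{ij})|\zeta|^2\le C'(|\zeta|^2+\eta^2)$, with $\partial_N|\zeta|^2=0$. The maximum principle gives uniqueness and (a).

Finally, if $z$ is bounded, the estimates above are uniform in time. By \eqref{eq:mono}, there are $t_r\to\infty$ such that $\partial_tz(\cdot,t_r)\to0$ in $L^2$. A subsequence of $z(\cdot,t_r)$ converges in $C^2(\Omega)$ to a stationary solution of class $C^{2+\alpha}$, which belongs to $\Z$ by elliptic regularity. By Lemma \ref{lem:rigid} this limit is $0$, and (c) follows from \eqref{eq:mono}.
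\end{proof}

\subsection{Proof of the main inequality}

We need a way of approximating a contraction $z$ by elements of $\Z$. For $0<\epsilon<R$, let $\omega_\epsilon(p)\coloneqq r(|p|)\,p/|p|$, where $r$ is smooth, $0\le r'\le1$, $r(t)=t$ for $t\le R-\epsilon$, and $r'(R)=0$. If $\eta_\epsilon$ is a radial mollifier supported in the ball of radius $\epsilon<1$, then
\begin{equation}\label{eq:approx}
z^\epsilon\coloneqq(1-\epsilon)\,(z*\eta_\epsilon)\circ\omega_\epsilon\in\Z .
\end{equation}
As $\epsilon\to0$, we have $z^\epsilon\to z$ uniformly and $Dz^\epsilon\to Dz$ a.e. on $\Omega$. Thus $\A_U(z^\epsilon)\to\A_U(z)$.

\begin{proof}[Proof of Theorem \ref{thm:area}]
Let $U$ be regular and even in $p$. The maps $z^\epsilon$ are odd, and by uniqueness so are the solutions of \eqref{eq:flow} starting from them. An odd $1$-Lipschitz map on $\Omega$ is bounded by $R$. Lemma \ref{lem:flow}(c) applies, and letting $\epsilon\to0$ we obtain
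\begin{equation}\label{eq:reg}
\A_U(z)\le\A_U(0).
\end{equation}

By the layer cake formula, applied to $\rho$ and $G_0$, it suffices to consider $G=\one_C$, where $C\subset\R^{n+1}$ is non-empty, convex, symmetric in $p$, and satisfies $C-te\subset C$ for $t\ge0$.

We may also assume that $C$ is closed. Indeed, the set $E\coloneqq\{p:(p,|p|^2/2)\in\overline C\}$ is convex. Let $p\in\inte E$, and let $v\ne o$ be small. For $p'$ near $p$, averaging the points of the paraboloid above $p'\pm v$ shows that $(p',|p'|^2/2+|v|^2/2)\in\overline C$. Hence $(p,|p|^2/2)\in\inte\overline C\subset C$. So taking the closure does not change the right-hand side of the inequality.

The function $d\coloneqq\operatorname{dist}(\cdot,C)$ is convex, $1$-Lipschitz, even in $p$, and non-decreasing in $s$. Mollifying in $\R^{n+1}$, we define
\[
U_j\coloneqq j\,(d*\eta_{1/j^2})+\frac{|p|^2+s}{j}.
\]
These functions are regular and even in $p$, and $e^{-U_j}\to\one_C$ pointwise and locally boundedly. We conclude by letting $j\to\infty$, and then $R\to\infty$, in \eqref{eq:reg}.
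\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By monotone convergence, we may assume that the $F_i$ are bounded, compactly supported, and have positive integrals. Apply Lemma \ref{lem:coupling} to $f_i=F_i/\int F_i$. By \eqref{eq:nu}, the hypothesis, and Theorem \ref{thm:area},
\[
\prod_i\Big(\int F_i\Big)^{1/m}\le\int_SJ_z\prod_iF_i(T_i)^{1/m}\,dp\le\int_SG(p,\sigma_z)J_z\,dp\le\int_{\R^n}G\big(p,|p|^2/2\big)\,dp.\qedhere
\]
\end{proof}

\begin{remark}
Evenness served only to ensure that $z(o,t)=o$ along the flow. Theorem \ref{thm:main} remains true if evenness is replaced by invariance under a closed subgroup of $O(n)$ with no non-zero fixed vector. One lets the group act diagonally on $\R^{mn}$, and averages the coupling and the extension in Lemma \ref{lem:coupling} with the Haar measure.
\end{remark}

\section{Applications to epigraphs and convex bodies}

\subsection{The symmetric case}

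\begin{proof}[Proof of Theorem \ref{thm:epi}]
The function $G_0(x,s)\coloneqq\int_s^\infty\Psi(x,t)\,dt$ is log-concave by Pr\'ekopa's theorem, even in $x$, and non-increasing in $s$. Since $u(x)+u^*(y)\ge x\cdot y$,
\[
G_0(x,u(x))\,G_0(y,u^*(y))\le G_0\Big(\frac{x+y}2,\frac{x\cdot y}2\Big)^2 .
\]
Let $\rho(s)\coloneqq(2s)^{(q-n)/2}$ for $s>0$, and $\rho(s)\coloneqq+\infty$ for $s\le0$. As $q\le n$, the function $\rho$ is non-increasing and $|x|^{q-n}|y|^{q-n}\le\rho(x\cdot y/2)^2$. The claim is now Theorem \ref{thm:main} with $m=2$, $G=\rho G_0$, and
\[
F_1(x)=G_0(x,u(x))|x|^{q-n},\qquad F_2(y)=G_0(y,u^*(y))|y|^{q-n}.\qedhere
\]
\end{proof}

For $n\ge2$, the restriction $q\le n$ is necessary. Indeed, if $q>n$, $\Psi=e^{-s}$, and $u(x)=|Ax|^2/2$ with $A=\operatorname{diag}(\lambda,1,\dots,1)$, then $\mu(u)\mu(u^*)\to\infty$ as $\lambda\to\infty$.

\begin{proof}[Proof of Theorem \ref{thm:bodies}]
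For (i), apply Theorem \ref{thm:main} with $F_i=f\one_{K_i}$ and $G(x,s)=f(x)\one_C(x)\one_{\{s\le1/2\}}$, where $C=(K_1+\dots+K_m)/m$.

For (ii), write $f=e^{-V}$ and suppose that equality holds in \eqref{eq:known}. Apply Lemma \ref{lem:coupling} to the normalized restrictions of $f$ to $K$ and $K^\circ$. Since $\sigma_z\le1/2$ on $S$, inequality \eqref{eq:nu} and Theorem \ref{thm:area} give
\begin{equation}\label{eq:chain}
\begin{aligned}
\mu(B^n)&\le\int_S\sqrt{f(T_1)f(T_2)}\,J_z\,dp\le\int_SfJ_z\,dp\\
&=\int_0^\infty\!\!\int_{S\cap\{f>t\}}J_z\,dp\,dt\le\int_0^\infty\V(B^n\cap\{f>t\})\,dt=\mu(B^n).
\end{aligned}
\end{equation}
The last inequality holds for each $t$ separately, so it is an equality for almost every $t$. Let $t\to0$. By Lemma \ref{lem:coupling}(b), the maps $T_1$ and $T_2$ push $\one_S\det DT_1$ and $\one_S\det DT_2$ forward to the Lebesgue measure on $K$ and $K^\circ$. The Cauchy--Schwarz inequality therefore gives
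\[
\V(B^n)=\int_SJ_z\,dp=\int_S\sqrt{\det DT_1\det DT_2}\,dp\le\sqrt{\V(K)\V(K^\circ)} .
\]
By the classical inequality and its equality case, $K=A^{-1/2}B^n$ and $K^\circ=AK$ for some positive definite $A$. Moreover, $\det DT_1$ and $\det DT_2$ are proportional on $S$.

The image of $\one_S\det DT_1/\V(K)$ under $(T_1,T_2)$ is thus a coupling of the uniform distributions on $K$ and $K^\circ$. It is optimal by Lemma \ref{lem:coupling}(c), hence induced by $x\mapsto Ax$. Lemma \ref{lem:coupling}(b) now shows that $V(Ax)-V(x)$ is constant on $K$, and the constant is $0$, as one sees at $x=o$. Equality in the second step of \eqref{eq:chain} shows that $V$ is affine on the segment $[x,Ax]$. For almost every $x\in K$, these two facts give respectively
\[
\nabla V(x)=A\nabla V(Ax)\qquad\text{and}\qquad\nabla V(x)=\nabla V(Ax).
\]
So $\nabla V\in\ker(A-I)$ a.e. on $K\cup K^\circ$, which means that $V=V\circ\Pi$ there.

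Conversely, assume the condition in (ii), and let $x_0\in\ker(A-I)$ with $|x_0|<1$. Up to a common homothety, the sections of $K$, $K^\circ$, and $B^n$ by $\Pi^{-1}(x_0)$ are an ellipsoid $E$, its polar $E^\circ$, and the unit ball. The convex function $V$ equals $V(x_0)$ on the first two sections, hence on their convex hull, which contains the third. By Fubini's theorem, $\mu(K)=(\det A)^{-1/2}\mu(B^n)$ and $\mu(K^\circ)=(\det A)^{1/2}\mu(B^n)$.
\end{proof}

\subsection{The general case}

Without symmetry, a solution of \eqref{eq:flow} may escape to infinity. This cannot happen for all the members of a family that escapes in every direction.

\begin{lemma}\label{lem:brouwer}
Let $O\subset\R^k$ be compact. Let $v:\R^k\to\R^k$ be continuous, with all its zeros in $\inte O$, and with $v(a)\cdot a>0$ for large $|a|$. For $a\in O$, let $U_a$ be regular with a common $\varepsilon$, and let $z_a\in\Z$, both depending continuously on $a$ in the $C^\infty_{\mathrm{loc}}$ topology. If $z_a\cdot v(a)>0$ on $\Omega$ for every $a\in\partial O$, then
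\[
\A_{U_a}(z_a)\le\A_{U_a}(0)\qquad\text{for some }a\in O .
\]
\end{lemma}

\begin{proof}
Let $z_a(p,t)$ be the solution of \eqref{eq:flow} with data $(U_a,z_a)$. The set $O'\coloneqq\{a\in O:\min_\Omega z_a\cdot v(a)\le0\}$ is a compact subset of $\inte O$. Choose a continuous function $\eta:\R^k\to[0,1]$, supported in $\inte O$ and equal to $1$ on $O'$. For $T>0$, the vector field
\[
\Theta(a)\coloneqq\eta(a)\,z_a(o,T)+(1-\eta(a))\,v(a)
\]
is continuous on $\R^k$ and points outwards on large spheres. By Brouwer's theorem it has a zero $a_T$. By Lemma \ref{lem:flow}(b), $\Theta\cdot v>0$ outside $O'$. Therefore $a_T\in O'$ and $z_{a_T}(o,T)=o$.

It follows that $|z_{a_T}|\le2R$ on $\Omega\times[0,T]$. Otherwise, at some time the values of this $1$-Lipschitz map would lie in an open half-space bounded by a hyperplane through $o$, and by Lemma \ref{lem:flow}(b) they would stay there. Let $a$ be a limit point of $a_T$ as $T\to\infty$. By Lemma \ref{lem:flow}(a), $|z_a|\le2R$ at all times, and Lemma \ref{lem:flow}(c) applies.
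\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonsym}]
\textit{Step 1} (Reductions). Let $D\coloneqq\{a:K\cap K^a\ne\emptyset\}$. Since $K\cap K^a\subset a+B^n$, the set $D$ is compact, and it contains $K$.

Let $f$ be the density of $\mu$, which we may assume to be non-zero, and let $\gamma_\epsilon$ be the Gaussian density of variance $\epsilon$. The functions $((f\one_{jB^n})*\gamma_{1/j})\,e^{-|x|^2/j}$ converge to $f$ in $L^1_{\mathrm{loc}}$. If $a_j\to a$, every compact subset of $\inte K^a$ is eventually contained in $K^{a_j}$. So the conclusion of the theorem passes to the limit, and we may assume that $f=e^{-V}$, with $V$ smooth and $D^2V\ge\varepsilon I$.

Suppose that the inequality fails at every $a\in D$. For $r\geq1$ set
\[
L_a\coloneqq K^a\cap(a+rB^n),\qquad w(s)\coloneqq\frac{e^{r(s-1/2)}-1}{r},\qquad \mathcal I(a)\coloneqq\int_{\R^n}f(p)\,e^{-w(|p-a|^2/2)}dp .
\]
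The convex bodies $L_a$ depend continuously on $a$. As $r\to\infty$, $\mu(L_a)$ increases to $\mu(K^a)$, and $\mathcal I(a)\to\mu(a+B^n)$ uniformly. By compactness, we can fix $r$ and a compact neighborhood $O$ of $D$ such that
\begin{equation}\label{eq:fail}
\sqrt{\mu(K)\mu(L_a)}>\mathcal I(a)\qquad\text{for every }a\in O .
\end{equation}
Let $v(a)$ be the point of $L_a-K$ nearest to $o$. The map $v$ is continuous, its zero set is $D$, and $v(a)-a$ is bounded. Moreover,
\begin{equation}\label{eq:sep}
(y-x)\cdot v(a)\ge0\qquad\text{for }x\in K,\ y\in L_a .
\end{equation}

\textit{Step 2} (A continuous family of maps). Let $\chi_a:\R^n\to\R$ be a convex function, with $\chi_a(o)=0$ and gradient in $L_a$, such that $\nabla\chi_a$ is the Brenier map between the normalized restrictions of $\mu$ to $K$ and $L_a$. It is unique, because $\chi_a^*$ is infinite outside $L_a$, and on $\inte L_a$ its gradient is the opposite Brenier map. By the Arzel\`a--Ascoli theorem, $\chi_a$ then depends continuously on $a$, locally uniformly. Since gradients of converging convex functions converge a.e., the function
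\[
\delta_a\coloneqq\one_K\Big(\frac{\mu(L_a)\,f}{\mu(K)\,f(\nabla\chi_a)}\Big)^{1/n}
\]
depends continuously on $a$ in $L^1$.

The smooth map $y_{a,\epsilon}\coloneqq\nabla(\chi_a*\gamma_\epsilon)$ takes values in $L_a$. By \eqref{eq:MA} and the concavity of $\det^{1/n}$,
\[
(\det Dy_{a,\epsilon})^{1/n}\ge\delta_a*\gamma_\epsilon>0 .
\]
Set
\[
\mathcal J(a,\epsilon)\coloneqq\int_Kf\Big(\frac{x+y_{a,\epsilon}(x)}2\Big)\sqrt{\det Dy_{a,\epsilon}(x)}\,dx .
\]
If $a_j\to a$ and $\epsilon_j\to0$, then $y_{a_j,\epsilon_j}\to\nabla\chi_a$ a.e. and $\delta_{a_j}*\gamma_{\epsilon_j}\to\delta_a$ in $L^1$. By Fatou's lemma and the log-concavity of $f$,
\[
\liminf_j\mathcal J(a_j,\epsilon_j)\ge\int_K\sqrt{f\,f(\nabla\chi_a)}\;\delta_a^{n/2}\,dx=\sqrt{\mu(K)\mu(L_a)} .
\]
By \eqref{eq:fail} and compactness, we can fix $\epsilon$ so that $\mathcal J(a,\epsilon)>\mathcal I(a)$ for all $a\in O$.

\textit{Step 3} (Conclusion). Write $y=y_{a,\epsilon}(x)$ and $A=Dy>0$. The map $x\mapsto p=(x+y)/2$ is a diffeomorphism of $\R^n$, and we define $\zeta_a(p)\coloneqq(y-x)/2$. Then $D\zeta_a=(A-I)(A+I)^{-1}$ has norm less than $1$, and
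\[
J_{\zeta_a}\,dp=\sqrt{\det A}\,dx,\qquad|p-a|^2-|\zeta_a(p)|^2=(x-a)\cdot(y-a).
\]
Choose $R>1$ such that $\frac12(K+L_a)\subset(R-1)B^n$ for all $a\in O$, and set
\[
z_a\coloneqq\zeta_a\circ\omega_1+\lambda v(a),\qquad U_a(p,s)\coloneqq V(p)+w\big(s-a\cdot p+|a|^2/2\big).
\]
Since $v\ne o$ on $\partial O$, all the hypotheses of Lemma \ref{lem:brouwer} hold when $\lambda>0$ is large.

At the points $p$ that correspond to $x\in K$, inequality \eqref{eq:sep} gives $|z_a|\ge|\zeta_a|$. Thus $|p-a|^2-|z_a|^2\le1$, and $U_a(p,\sigma_{z_a})\le V(p)$ there. Consequently,
\[
\A_{U_a}(z_a)\ge\mathcal J(a,\epsilon)>\mathcal I(a)\ge\A_{U_a}(0)\qquad\text{for every }a\in O,
\]
which contradicts Lemma \ref{lem:brouwer}.
\end{proof}

We end with the measures whose density is exponential in the vertical variable. Here the lack of symmetry is accounted for explicitly. For even $u$ and $\psi$, the following is Klartag's inequality \cite{Kla}.

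\begin{theorem}\label{thm:bar}
Let $d\mu=e^{-s}\psi(x)\,dx\,ds$, where $\psi$ is any log-concave function. Let $u\in\Conv(\R^n)$ satisfy $0<\mu(u),\mu(u^*)<\infty$, and let $\bar x$ and $\bar y$ be the barycenters of $e^{-u}\psi$ and $e^{-u^*}\psi$. Then
\[
\mu(u)\,\mu(u^*)\le e^{|\bar x-\bar y|^2/4}\,\mu\big(|\cdot|^2/2\big)^2 .
\]
\end{theorem}

\begin{proof}
Let $F_1$ and $F_2$ be the restrictions of $e^{-u}\psi$ and $e^{-u^*}\psi$ to a large ball. Their integrals and barycenters converge as the ball grows, so it suffices to prove the inequality for them. We keep the notation $\bar x,\bar y$ for their barycenters. Apply Lemma \ref{lem:coupling} to $F_i/\int F_i$, and choose $\Omega\supset S$. By \eqref{eq:nu} and Lemma \ref{lem:coupling}(a),
\[
\Big(\int F_1\int F_2\Big)^{1/2}\nu\le\psi\,e^{-\sigma_z}J_z,\qquad\Big|\int z\,\nu\,dp\Big|=\frac{|\bar x-\bar y|}2 .
\]
As in the previous proof, take smooth, uniformly convex $V_j$ with $e^{-V_j}\to\psi$ in $L^1(\Omega)$. We apply Lemma \ref{lem:brouwer} with $U_a(p,s)=V_j(p)+s$, $z_a=z^\epsilon+a$, and $v(a)=a$. Here $z^\epsilon$ is given by \eqref{eq:approx}, and $O$ is a large ball independent of $j$ and $\epsilon$. Letting $\epsilon\to0$ and $j\to\infty$ along a subsequence, we find $a$ such that
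\[
\int_\Omega e^{a\cdot z+|a|^2/2}\,\psi\,e^{-\sigma_z}J_z\,dp\le\mu\big(|\cdot|^2/2\big).
\]
By Jensen's inequality, the left-hand side is at least $(\int F_1\int F_2)^{1/2}e^{-|\bar x-\bar y|^2/8}$.
\end{proof}

\end{document}
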